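# The Multiplicity of the First Frobenius Slope of Fano Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth hypersurface of degree $d\le n$ in $\mathbf P^n$ over $\mathbf F_q$, the Frobenius eigenvalues on primitive cohomology are divisible by $q^{\kappa}$, where $\kappa=\lfloor n/d\rfloor$. The number of eigenvalues with exactly this valuation is at most the first non-zero primitive Hodge number $m$. We prove that if $d\geq 3$ does not divide $n$, then in every characteristic each value $r=0,1,\dots,m$ is attained by a family of smooth hypersurfaces of the expected codimension $m-r$. The proof uses initial forms to find a slice which meets the deepest stratum in a single point. As an application, the intermediate Jacobian of a smooth cubic threefold can have any $p$-rank, for every prime $p$.

## 1. Introduction

The $p$-adic sizes of Frobenius eigenvalues are constrained by Hodge theory. For hypersurfaces this goes back to Dwork [1] and to the divisibility theorems of Ax and Katz [2][3], and it was put in general form by Mazur [4]: the Newton polygon lies on or above the Hodge polygon. The two polygons agree for a general complete intersection, by Illusie [5]. It is much harder to decide which other Newton polygons occur among the smooth members of a given family.

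The first invariant to ask about is the length of the initial segment, which for curves and abelian varieties is the $p$-rank. Its strata have been studied for abelian varieties by Oort and Koblitz [6][7], for curves by Faber and van der Geer [8], and for hyperelliptic curves by Glass and Pries and by Pries and Zhu [9][10]; see [11] for a survey. In all these cases every value occurs, in the expected codimension. For curves, the usual method combines a purity lemma with an induction on the boundary of the moduli space.

For a Fano hypersurface the classical Hasse–Witt matrix is empty, the initial segment has positive slope, and there is no comparable induction. Fermat hypersurfaces give supersingular examples when a power of $p$ is $-1$ modulo the degree [12]. The realization problem for hypersurfaces has recently been studied by computer, in low dimension and for small primes [13]. To our knowledge, for general $p$, $n$ and $d$ only the maximal length was known to occur.

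In this paper we settle the problem for all Fano hypersurfaces of degree $d\ge3$ in $\mathbf P^n$ with $d\nmid n$. We show that **every length allowed by the Hodge polygon occurs for a smooth hypersurface, in every characteristic**. The precise statement is (3.8). We do not treat the case $d\mid n$, where the assertion fails for cubic surfaces.

In section 2, we recall the generalized Hasse–Witt matrix of Adolphson and Sperber [14]. It extends the stratification to all forms of degree $d$, however singular. We also recall the purity lemma.

In section 3, we study the strata near one very singular form, a sum of disjoint squarefree monomials. Passing to initial forms, we find an $m$-dimensional affine space which meets the deepest stratum only at this form. This determines the dimensions of the strata. We then use the action of the linear group to show that they do not lie in the discriminant.

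In section 4, we apply the result to point counts and to some examples. The last section describes what remains open. Appendix A contains a derivation of the congruence used in section 2.

## 2. Zeta Functions and the Generalized Hasse–Witt Matrix

In this section we fix notation and collect the known results that we need. Throughout, $k=\overline{\mathbf F}_p$, and varieties are identified with their $k$-points.

### 2.1. The first slope

Let $3\le d\le n$ with $d\nmid n$. We put $N=n+1$ and write

$$N=\kappa d+s,\qquad \kappa\ge1,\quad 2\le s\le d,\qquad e=d-s. \tag{2.1}$$

Let $S_j$ be the space of forms of degree $j$ in $x_1,\dots,x_N$ over $k$, and set

$$W=S_d,\qquad m=\dim S_e=\binom{(\kappa+1)d-1}{n}.$$

The first non-zero primitive Hodge number of a smooth hypersurface of degree $d$ is $h^{\kappa,n-1-\kappa}_{\rm prim}=m$. We will use only the formula for $m$.

A non-zero $f\in W$ has its coefficients in some finite field $\mathbf F_q$, $q=p^h$. We write the zeta function of the hypersurface $X_f$ as

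$$Z(X_f/\mathbf F_q,T)=\frac{P_f(T)^{(-1)^n}}{(1-T)(1-qT)\cdots(1-q^{n-1}T)}. \tag{2.2}$$

In general $P_f$ is a rational function. If $X_f$ is smooth, it is the reversed characteristic polynomial of Frobenius on the primitive middle cohomology. The *slopes* are then the numbers ${\rm ord}_q\alpha$, for $\alpha$ a reciprocal root of $P_f$. They are all at least $\kappa$ [2][3].

### 2.2. The matrix and its stable rank

For $f=\sum c_ax^a$ consider the truncated divided power

$$E(f)=\sum_{\nu}\ \prod_a\frac{(c_ax^a)^{\nu_a}}{\nu_a!},\qquad 0\le\nu_a\le p-1,\quad \sum_a\nu_a=(\kappa+1)(p-1).$$

Write $|u|$ for the sum of the coordinates of $u$. The set

$$U=\{u\in\mathbf Z_{\ge1}^N:\ |u|=(\kappa+1)d\}$$

has $m$ elements. Define an $m\times m$ matrix, polynomial in the coefficients of $f$, by

$$A(f)_{uv}=\text{the coefficient of }x^{pu-v}\text{ in }E(f)\qquad(u,v\in U). \tag{2.3}$$

A superscript $(p^i)$ means that all entries are raised to the power $p^i$. The following congruence is due to Adolphson and Sperber [14]. We derive it in appendix A in our normalization.

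> **(2.4)** *Assume (2.1). For every non-zero $f\in W$ defined over $\mathbf F_q$, singular or not, the series $P_f(q^{-\kappa}T)$ is $p$-integral, and with $A=A(f)$,*
> $$P_f(q^{-\kappa}T)\equiv\det\!\big(1-(-1)^{(\kappa+1)h}\,T\,A^{(p^{h-1})}\cdots A^{(p)}A\big)\pmod p .$$

Let $\rho(f)$ be the stable rank of the $p$-linear map $\xi\mapsto\xi^{(p)}A(f)$ on row vectors. This is the rank of $A^{(p^{j-1})}\cdots A^{(p)}A$ for any $j\ge m$. It is also the dimension over $\mathbf F_p$ of the space of fixed vectors. The sets

$$V_r=\{f\in W:\ \rho(f)\le r\}$$

are therefore closed.

The determinant in (2.4) has degree $\rho(f)$ in $T$. Two forms in the same $GL_N(k)$-orbit have the same zeta function over a suitable finite field. Hence:

> **(2.5)** *The closed sets $V_r$ are stable under $GL_N(k)$. If $X_f$ is smooth, then $\rho(f)$ is the multiplicity of the slope $\kappa$.*

**Example: cubic threefolds.** Here $N=5$, $d=3$, $\kappa=1$, $s=2$ and $m=5$. The $(i,j)$ entry of $A(f)$ is the coefficient of $(x_1\cdots x_5)^{p-1}x_i^p/x_j$ in $E(f)$.

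### 2.3. Purity

We need the purity of the stable rank (see [6] and [8]). We include the well-known argument by affineness, which applies to any matrix of regular functions.

> **(2.6)** *Let $Z\subset W$ be irreducible and locally closed, and let $r\ge1$ be the maximum of $\rho$ on $Z$. Then $Z\cap V_{r-1}$ is empty or of pure codimension one in $Z$.*

To see this we may take $Z$ affine. The equation $\xi^{(p)}A(f)=\xi$ defines a closed subgroup scheme $G\subset Z\times\mathbf A^m$. It is étale over $Z$ by the Jacobian criterion, so its zero section is open and closed. In the $r$-fold fibre power of $G$, the locus $G'$ of $\mathbf F_p$-independent tuples is then open and closed, hence affine.

The étale map $G'\to Z$ has image $Z\setminus V_{r-1}$, and $GL_r(\mathbf F_p)$ acts simply transitively on its non-empty fibres. Thus $Z\setminus V_{r-1}=G'/GL_r(\mathbf F_p)$ is affine. The complement of a non-empty affine open subset of an irreducible variety is empty or of pure codimension one. This proves (2.6).

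## 3. Initial Forms, Rank Strata and the Discriminant

In this section we prove the main result. We divide the variables into two groups,

$$x'=(x_1,\dots,x_{\kappa d}),\qquad x''=(x_{\kappa d+1},\dots,x_N),$$

and let $\sigma$ be the product of the $s$ variables $x''$. Then $\sigma S_e$ is a subspace of $W$ of dimension $m$. We put

$$B=W/\sigma S_e,\qquad \pi:W\to B.$$

Thus $\pi(f)$ is the restriction of $f$ to a union of $s$ coordinate hyperplanes.

Let $W'\subset W$ be the space of forms in $x'$ alone. We call $f(x',0)\in W'$ the *core* of $f$. It depends only on $\pi(f)$.

### 3.1. A slice through a sum of monomials

First we note that

$$W'\subset V_0. \tag{3.1}$$

Indeed, if $f$ does not involve $x''$, then $A(f)_{uv}\ne0$ forces $v''=pu''$. A non-zero entry of $A^{(p^{j-1})}\cdots A$ then requires $v''=p^ju''$, which is impossible in the finite set $U$ for large $j$.

Now cut $x'$ into $\kappa$ consecutive blocks of $d$ variables. Let $\beta_i\in\mathbf Z^N$ be the indicator vector of the $i$-th block, and put

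$$g_0=x^{\beta_1}+\cdots+x^{\beta_\kappa}=x_1\cdots x_d+x_{d+1}\cdots x_{2d}+\cdots\ \in W'.$$

Sums of this kind are the classical examples for the sharpness of Ax's theorem [2]. Here $g_0$ serves as the base point of a slice.

> **(3.2)** *If $t\in S_e$ is not zero, then $\rho(g_0+\sigma t)\ge1$.*

Let $\mathcal T$ be the set of exponents occurring in $\sigma t$, and consider their images in $\mathbf Q^N/\langle\beta_1,\dots,\beta_\kappa\rangle$. The degree in $x''$ is positive on all of them, so they generate a pointed cone.

Distinct elements of $\mathcal T$ give distinct rays. Suppose otherwise. Then, after exchanging them if necessary, two distinct elements $a,b\in\mathcal T$ satisfy

$$b=\lambda a+\sum_i\mu_i\beta_i,\qquad 0<\lambda\le1.$$

Comparing degrees gives $\sum\mu_i=1-\lambda\ge0$. If all $\mu_i$ vanish, then $b=a$. So some $\mu_i$ is positive, and $x^b$ is divisible by all $d$ variables of the $i$-th block. It is also divisible by $\sigma$, which contradicts $|b|=d$.

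Choose an extremal ray of the cone, and let $a\in\mathcal T$ be the unique exponent on it. There is a weight $\omega\in\mathbf Z^N$ with

$$\omega\cdot\beta_i=0,\qquad\omega\cdot a=0,\qquad\omega\cdot b>0\quad(b\in\mathcal T,\ b\ne a).$$

Under $x_i\mapsto z^{\omega_i}x_i$ with $z\to0$, the form $g_0+\sigma t$ tends to its initial form $f_0=g_0+cx^a$, where $c\ne0$. Since $V_0$ is closed and $GL_N$-stable, it suffices to show that $\rho(f_0)\ge1$.

The form $f_0$ has exactly $\kappa+1$ terms, so each must be used $p-1$ times in $E(f_0)$. Hence $E(f_0)$ is a non-zero multiple of $x^{(p-1)u}$, where

$$u=\beta_1+\cdots+\beta_\kappa+a\in U.$$

The row $u$ of $A(f_0)$ therefore has a single non-zero entry, which lies on the diagonal. The corresponding basis vector is an eigenvector with non-zero eigenvalue. This proves (3.2).

**Example: cubic threefolds.** The slice consists of the cubics $x_1x_2x_3+x_4x_5\,t$ with $t$ linear. Its only member of stable rank zero is $x_1x_2x_3$.

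### 3.2. The dimensions of the strata

Let $\mathbf G_m$ act on $W$ by $f\mapsto f(x',zx'')$. This action preserves each $V_r$, and as $z\to0$ every form tends to its core. Define

$$\Omega=\{g\in W':\ V_0\cap(g+\sigma S_e)=\{g\}\}.$$

The set of pairs $(g,t)$ with $g+\sigma t\in V_0$ is closed and $\mathbf G_m$-stable, and the weights on $\sigma S_e$ are positive. So $W'\setminus\Omega$ is the projection of a closed subset of the product of $W'$ with a weighted projective space. It follows that $\Omega$ is open. By (3.1) and (3.2), it contains $g_0$.

Let $W^\circ\subset W$ and $B^\circ\subset B$ be the dense open sets where the core lies in $\Omega$. We have $W^\circ=\pi^{-1}(B^\circ)$, and we write $V_r^\circ=V_r\cap W^\circ$.

> **(3.3)** *The map $\pi:V_0^\circ\to B^\circ$ is finite.*

Over an affine open subset of $\Omega$, the coordinate ring $Q$ of $V_0^\circ$ is finitely generated and non-negatively graded. Its degree zero part is the coordinate ring of that open subset. By the definition of $\Omega$, the coordinates of positive weight on $B$ have no common zeros on $V_0^\circ$ other than the cores. So the ideal they generate contains a power of $Q_{>0}$, and (3.3) follows from the graded Nakayama lemma.

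We now pass from $V_0$ to $V_r$ by purity, as is done for curves in [8].

> **(3.4)** *If $Y\subset W^\circ$ is closed, non-empty and $\mathbf G_m$-stable, then*
> $$\dim(Y\cap V_r)\le\dim(Y\cap V_0)+r .$$

Let $r\ge1$ and let $Z$ be a component of $Y\cap V_r$. It is $\mathbf G_m$-stable and closed in $W^\circ$, so it contains the cores of its members. By (3.1) it meets $V_0$. Thus either $Z\subset V_{r-1}$, or $Z\cap V_{r-1}$ has dimension $\dim Z-1$ by (2.6). Induction on $r$ gives (3.4).

In the other direction, every component of $V_r^\circ$ has codimension at most $m-r$ in $W$. This follows by descending induction from $V_m^\circ=W^\circ$. Indeed, by (2.6), a component of $V_r^\circ$ has codimension at most one in any component of $V_{r+1}^\circ$ that contains it.

By (3.3) we have $\dim V_0^\circ\le\dim B=\dim W-m$. Applying (3.4) to $Y=W^\circ$ shows that the two bounds agree. Each $V_r^\circ$ contains $g_0$, so we have obtained:

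> **(3.5)** *For $0\le r\le m$, the set $V_r^\circ$ is non-empty and of pure dimension $\dim B+r$. In particular $\rho=r$ at the general point of each of its components.*

### 3.3. Comparison with the discriminant

So far the forms in $V_r^\circ$ could all be singular. For $x\in\mathbf P^n$ let $\Sigma_x\subset W$ be the space of forms which vanish at $x$ together with their first derivatives. Let $D=\bigcup_x\Sigma_x$ be the discriminant locus.

At the coordinate point $o_i$, the space $\Sigma_{o_i}$ is spanned by all monomials except the $N$ monomials $x_i^{d-1}x_j$ $(1\le j\le N)$. The codimension of $\pi(\Sigma_{o_i})$ in $B$ is the number of these that are not divisible by $\sigma$. Since $s\ge2$, this gives

$${\rm codim}_B\,\pi(\Sigma_{o_1})=n+1,\qquad {\rm codim}_B\,\pi(\Sigma_{o_N})=\begin{cases}n+1&(s\ge3),\\ n&(s=2).\end{cases} \tag{3.6}$$

> **(3.7)** *No component of $V_0^\circ$ is contained in $D$.*

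Suppose that one is, and let $Z$ be its closure in $W$. Then $Z$ is a component of $V_0$ of dimension $\dim B$. It is $GL_N$-stable, by (2.5) and the connectedness of $GL_N$.

The incidence set $\{(f,x):f\in Z\cap\Sigma_x\}$ maps onto $Z$. Choose a component $J$ of it which dominates $Z$. Then $J$ is $GL_N$-stable, so it maps onto $\mathbf P^n$. Every component of every fibre of $J\to\mathbf P^n$ has dimension at least $\dim B-n$.

The conditions $f\in W^\circ$ and $x''\ne0$ define non-empty open subsets of $J$, so some point $(f,x)\in J$ satisfies both. There is a linear automorphism which is the identity on the subspace $\{x''=0\}$ and takes $x$ to $o_N$. It does not change cores. Hence the fibre of $J$ over $o_N$ meets $W^\circ$. Taking a suitable component of this fibre, we obtain an irreducible closed set $Y$ with

$$Y\subset V_0\cap\Sigma_{o_N},\qquad Y\cap W^\circ\ne\emptyset,\qquad\dim Y\ge\dim B-n .$$

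By (3.3), the set $\pi(Y\cap W^\circ)\subset\pi(\Sigma_{o_N})$ has the same dimension as $Y$. If $s\ge3$, this contradicts (3.6).

If $s=2$, the same comparison shows that $\pi(Y)$ is dense in $\pi(\Sigma_{o_N})$. We use this to move the singular point into the first group of variables. Let $\tau$ be the transposition of $x_1$ and $x_N$. The core of $\tau f$ is

$$f(0,x_2,\dots,x_{\kappa d},0,x_1).$$

Here the variable $x_{N-1}$ has been set to zero, so this core depends only on $\pi(f)$. Thus it defines a linear map $c:B\to W'$.

Since $d\ge3$, the form $g_0$ lies in $\Sigma_{o_1}$. Therefore $\tau g_0\in\Sigma_{o_N}$, and $c(\pi(\tau g_0))=g_0\in\Omega$. So $c^{-1}(\Omega)$ meets $\pi(\Sigma_{o_N})$ in a non-empty open set, and this open set meets $\pi(Y)$. In other words $\tau Y$ meets $W^\circ$.

But $\tau Y$ is irreducible and contained in $V_0\cap\Sigma_{o_1}$. Now (3.3) and (3.6) give $\dim Y\le\dim B-n-1$, a contradiction. This proves (3.7).

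### 3.4. The main result

By (3.5) and (3.7) we have $\dim(D\cap V_0^\circ)<\dim B$. Applying (3.4) to $D\cap W^\circ$ gives

$$\dim(D\cap V_r^\circ)<\dim B+r\qquad(0\le r\le m).$$

So the general member of each component of $V_r^\circ$ is smooth. It has $\rho=r$ by (3.5), and (2.5) translates this into a statement about slopes. We have proved:

> **(3.8) Theorem.** *Let $p$ be any prime, and let $3\le d\le n$ with $d\nmid n$. Put $\kappa=\lfloor n/d\rfloor$ and $m=\binom{(\kappa+1)d-1}{n}$. For every $r$ with $0\le r\le m$ there is a smooth hypersurface of degree $d$ in $\mathbf P^n$, defined over a finite field of characteristic $p$, whose primitive cohomology has the slope $\kappa$ with multiplicity exactly $r$. The locus of such hypersurfaces has a component of codimension exactly $m-r$ in the space of all hypersurfaces of degree $d$.*

By (2.4) no other multiplicity is possible.

For $r=0$ we can say more. The finite map $V_0^\circ\to B^\circ$ is surjective, since both sides have the same dimension and $B^\circ$ is irreducible. The image of $D\cap V_0^\circ$ is a proper closed subset. Hence:

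> **(3.9)** *Prescribe generally the restriction of a form of degree $d$ to the union of $s$ coordinate hyperplanes. Then the set of its extensions to $\mathbf P^n$ with $\rho=0$ is finite and non-empty, and all of them define smooth hypersurfaces.*

## 4. Applications to Point Counts and Intermediate Jacobians

### 4.1. Divisibility beyond the theorem of Ax

For a smooth hypersurface $X$ over $\mathbf F_q$, formula (2.2) gives

$$\#X(\mathbf F_{q^j})-\#\mathbf P^{n-1}(\mathbf F_{q^j})=(-1)^{n-1}\sum_\alpha\alpha^j ,$$

where $\alpha$ runs over the reciprocal roots of $P_f$. Ax's theorem says that this number is divisible by $q^{j\kappa}$. If $r=0$, all slopes exceed $\kappa$, and we obtain:

> **(4.1)** *For $p,n,d$ as in (3.8) there are a power $q$ of $p$, a smooth hypersurface $X\subset\mathbf P^n$ of degree $d$ over $\mathbf F_q$, and $\varepsilon>0$, such that for all $j\ge1$*
> $${\rm ord}_q\big(\#X(\mathbf F_{q^j})-\#\mathbf P^{n-1}(\mathbf F_{q^j})\big)\ge j(\kappa+\varepsilon).$$

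### 4.2. Selected examples

**Cubic threefolds.** Let $X$ be a smooth cubic threefold over $\mathbf F_q$. By its intermediate Jacobian we mean the Albanese variety of its surface of lines. This is an abelian variety of dimension five, whose Frobenius eigenvalues are those of $H^3(X)$ divided by $q$ [15]. Its $p$-rank is therefore the multiplicity of the slope $1$ on $H^3(X)$. Theorem (3.8) becomes:

> **(4.2)** *For every prime $p$ and every $r\in\{0,\dots,5\}$ there is a family of smooth cubic threefolds over $\overline{\mathbf F}_p$, of codimension $5-r$ among all cubics, whose intermediate Jacobians have $p$-rank $r$.*

In this case (3.9) also has a simple meaning. Take a general pair of cubic surfaces which lie in two hyperplanes of $\mathbf P^4$ and share their section by the common plane. Then they lie on finitely many smooth cubic threefolds of $p$-rank zero, and on at least one.

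**Other cases of low dimension.** The table lists all cases of (3.8) with $n\le7$. In each column the slope $\kappa$ occurs with every multiplicity from $0$ to $m$.

| $\dim X$ | 3 | 4 | 4 | 5 | 5 | 6 | 6 | 6 | 6 |
|---|---|---|---|---|---|---|---|---|---|
| $d$ | 3 | 3 | 4 | 4 | 5 | 3 | 4 | 5 | 6 |
| $\kappa$ | 1 | 1 | 1 | 1 | 1 | 2 | 1 | 1 | 1 |
| $m$ | 5 | 1 | 21 | 7 | 84 | 8 | 1 | 36 | 330 |

## 5. Conclusion and Discussion

We have determined the possible multiplicities of the first Hodge slope for smooth Fano hypersurfaces with $d\ge3$ and $d\nmid n$, with no restriction on the characteristic. The only computation of a Frobenius matrix that was needed is the one for a form with $\kappa+1$ terms in section 3.1.

Neither hypothesis can simply be dropped. The primitive cohomology of an even-dimensional quadric is algebraic, and so is that of a cubic surface. In both cases the multiplicity is constant on the smooth locus.

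For $d\mid n$ our proof breaks down in two places. The congruence (2.4) acquires further factors from the coordinate hyperplanes, and the codimension at $o_1$ in (3.6) drops by one. We do not know whether cubic surfaces are the only exception with $d\ge 3$. The first open case is that of quartic threefolds.

Finally, (3.5) concerns only those components of $V_r$ that meet $W^\circ$. We have not excluded other components of larger dimension, and we have not bounded the field of definition of the hypersurfaces in (3.8).

## Appendix A. The congruence (2.4)

We follow Dwork's method [1], as in [14]. Let ${\rm ord}\,p=1$. Let $\gamma$ be a zero of $\sum_{i\geq 0} z^{p^i}/p^i$ of valuation $1/(p-1)$, so that $\gamma^{p-1}/p\equiv-1$ modulo the maximal ideal. Let $\theta(z)=\sum\theta_iz^i$ be the Artin–Hasse series evaluated at $\gamma z$. Then $\theta_i\in\gamma^i\mathbf Z_p$, and $\theta_i=\gamma^i/i!$ for $i<p$.

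With $\hat c_a$ the Teichmüller lift of $c_a$, write

$$\prod_a\theta(\hat c_ax^a)=\sum_wF_wx^w .$$

Here $w$ runs over the vectors in $\mathbf Z_{\ge0}^N$ for which $\deg w:=|w|/d$ is an integer, and ${\rm ord}\,F_w\ge\deg w/(p-1)$. We put $F_w=0$ for all other $w$.

For $I\subset\{1,\dots,N\}$ consider the infinite matrix

$$M_I=\big(\gamma^{\deg v-\deg u}F_{pu-v}\big),$$

indexed by those vectors $u,v$ of the above kind which are positive on $I$. Its row $u$ is divisible by $p^{\deg u}$. Let $M_{I,h}=M_I^{[h-1]}\cdots M_I^{[1]}M_I$, where $[i]$ means that each $\hat c_a$ is replaced by $\hat c_a^{\,p^i}$.

Put $Q=q^j$. The sum of a non-trivial additive character at $yf(x)$, over $(y,x)\in\mathbf F_Q^{N+1}$, is $Q$ times the number of points on the affine cone over $X_f$. Apply Dwork's trace formula on each coordinate torus of $\mathbf A^{N+1}$ and add the results.

The diagonal entry of $M_{\emptyset,h}^{\,j}$ at $u=0$ is $1$ and receives the weight $Q^{N+1}$. The entry at a non-zero $u$ with support $K$ receives the weight

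$$(Q-1)^{|K|+1}Q^{N-|K|}=(Q-1)\sum_{I\subset K}(-1)^{|I|}Q^{N-|I|}.$$

If $v$ is positive on $I$ and $F_{pu-v}\ne0$, then $u$ is positive on $I$. So $M_{I,h}^{\,j}$ is a principal submatrix of $M_{\emptyset,h}^{\,j}$, and we find

$$\#X_f(\mathbf F_Q)=\#\mathbf P^{n-1}(\mathbf F_Q)+\sum_I(-1)^{|I|}Q^{\,n-|I|}\,{\rm Tr}\,M_{I,h}^{\,j}.$$

In terms of Fredholm determinants this says

$$P_f(q^{-\kappa}T)=\prod_I\det\big(1-q^{\,n-|I|-\kappa}\,T\,M_{I,h}\big)^{(-1)^{N-|I|}}. \tag{A.1}$$

The matrix $M_{I,h}$ is divisible by $q^{\lceil|I|/d\rceil}$. For $|I|=N-i$ we have

$$n-|I|-\kappa+\lceil|I|/d\rceil=i-1+\lceil(s-i)/d\rceil .$$

This is non-decreasing in $i$. It equals $0$ for $i=0$, and it equals $1$ for $i=1$ because $s\ge2$. So every factor in (A.1) is integral, and those with $I\ne\{1,\dots,N\}$ are congruent to $1$.

For $I=\{1,\dots,N\}$, the only rows of $p^{-\kappa-1}M_I$ which can survive modulo the maximal ideal are those indexed by $U$. Only the block $U\times U$ therefore contributes to the reduced determinant.

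Let $u,v\in U$ and $\sum\nu_aa=pu-v$. If some $\nu_a\ge p$, then $u-a\ge v/p$ in each coordinate. The integer vector $u-a$ would then have $N$ positive coordinates with sum $\kappa d<N$, which is impossible. Hence all $\nu_a\le p-1$, and

$$p^{-\kappa-1}F_{pu-v}\equiv(-1)^{\kappa+1}A(f)_{uv}.$$

Substituting this in (A.1) gives (2.4).
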